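\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}

\title{Translation invariant Gibbs measures of lattice systems with unbounded spins need not be tempered}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study all solutions of the DLR equation for the nearest neighbor ferromagnet on $\Z^d$ with real spins and a polynomial potential of even degree $p\geq4$, such as the $\varphi^4$ model. The existing theory deals with tempered solutions, and we ask whether translation invariance implies temperedness. The answer is negative in general and depends on the dimension. For $d\geq12$, at every temperature and for every such potential, there is a continuum of ergodic Gibbs measures which are not tempered. This happens even if the energy is uniformly convex. For $d\leq2$, every translation invariant Gibbs measure is tempered. We also prove that, in any dimension, each extreme Gibbs measure is concentrated around a solution of $u(x)^{p-1}=\sum_{y\sim x}u(y)$, and that each solution carries a Gibbs measure. The main tool is an integrability estimate of Kondratiev, Kozitsky and Pasurek, which we make uniform over all such solutions.
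\end{abstract}

\section{Introduction}

In what follows, $|x|$ is the $\ell^1$-norm of $x\in\Z^d$, $x\sim y$ means $|x-y|=1$, and $B_R=[-R,R]^d\cap\Z^d$. The integral of $f$ against a measure $\mu$ is written $\mu(f)$.

An {\it anharmonic crystal} is a system of real spins $\sigma(x)$, $x\in\Z^d$, with the formal energy
\begin{equation}\label{H}
H(\sigma)=\sum_x V(\sigma(x))-J\sum_{\langle x,y\rangle}\sigma(x)\sigma(y),\qquad J>0 .
\end{equation}
Here $V$ is a real polynomial of even degree $p\geq4$ with positive leading coefficient, and the temperature is absorbed in $V$ and $J$. The equilibrium states are the solutions of the Dobrushin--Lanford--Ruelle (DLR) equation. Since the work of Ruelle \cite{Ru} and of Lebowitz and Presutti \cite{LP}, they have been studied under a restriction on the growth of $\sigma$ at infinity, called {\it temperedness}. It enters the uniqueness theorem of \cite{COPP} and the construction of the maximal state in \cite{BH}. The description of the translation invariant states of the $\varphi^4$ model in \cite{GPPS} also rests on estimates for tempered measures. The admissible growth was logarithmic in \cite{LP} and is exponential in \cite{KKP}. Recently Panagiotis and Veitch \cite{PV} reached boundary conditions of doubly exponential growth.

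Some restriction is needed. Already the harmonic chain has Gibbs measures whose means grow exponentially along the lattice, see \cite{BPP} and Chapter 13 of \cite{Ge}. Such examples are not translation invariant, and one might expect that invariance alone excludes them. This is so if $(\log^+|\sigma(0)|)^d$ is integrable, by the Borel--Cantelli lemma. As far as we know, it has remained open for every $d\geq2$ whether it is so without a moment assumption. In particular, it was not known whether (\ref{H}) has just one translation invariant Gibbs measure at high temperature. We prove that:
\vskip.2cm
\begin{tabular}{lp{10.6cm}}
(a) & in any dimension, every extreme Gibbs measure fluctuates by a uniformly bounded amount around a solution of $u(x)^{p-1}=\sum_{y\sim x}u(y)$, and every solution occurs (Theorem \ref{T1});\\[.15cm]
(b) & for $d\geq12$ and all $V$ and $J$, there is a continuum of ergodic Gibbs measures which are not tempered (Theorem \ref{T2});\\[.15cm]
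(c) & for $d\leq2$, every translation invariant Gibbs measure is tempered (Theorem \ref{T3}).
\end{tabular}
\vskip.2cm\noindent
Statement (a) refers to a suitable unit of spin. Statement (b) answers the general question in the negative. We do not decide the cases $3\leq d\leq11$.

The method comes from the paper of Kondratiev, Kozitsky and Pasurek \cite{KKP} on unbounded random interactions. They bound an exponential moment of one spin given its neighbors, with an arbitrarily small coefficient in front of the neighbors. H\"older's inequality and a weighted sum over the lattice then turn this into a bound for every finite volume. We observe that the argument can be run around an arbitrary approximate solution $u$ of the equation in (a), with constants that do not depend on the size of $u$. A random $u$ can therefore be treated as quenched disorder, however heavy its tails are.

For (b) it remains to construct an unbounded approximate solution with a translation invariant law. In the continuum, Weiss \cite{We} constructed translation invariant random entire functions by Runge approximation. On the lattice there are obstructions: a harmonic function on $\Z^2$ that is bounded on most sites is constant \cite{BLMS}. The latter paper also notes that alternating signs can confine a harmonic function on $\Z^3$ to a plane. We use cancellations of this kind to confine large values to thin rays, and we use the nonlinearity to make crossing rays emit new ones. The rays form a $2$-adic hierarchy, in the spirit of Robinson's tilings \cite{Ro}. The proof of (c) adapts the approach of Bou-Rabee, Cooperman and Ganguly \cite{BCG} to the theorem of \cite{BLMS}. From them we take the choice of a sparsely populated range of values and the use of planarity of the sign clusters.

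\section{Setup}

\subsection{General setting}

We give $\R^{\Z^d}$ the product topology, and the probability measures on it the weak topology. For a finite $\Delta\subset\Z^d$, let $\partial\Delta$ be the set of sites outside $\Delta$ with a neighbor in $\Delta$. The kernel $\pi_\Delta(\cdot|\xi)$ is the probability measure under which $\sigma=\xi$ outside $\Delta$, while the spins in $\Delta$ have a density proportional to
\[
\exp\Big(-\sum_{x\in\Delta}V(\sigma(x))+J\sum_{\langle x,y\rangle:\ \{x,y\}\cap\Delta\neq\emptyset}\sigma(x)\sigma(y)\Big).
\]
We write $\pi_x$ for $\pi_{\{x\}}$. The set $\G$ of {\it Gibbs measures} consists of all probability measures $\mu$ such that
\begin{equation}\label{DLR}
\int\pi_\Delta(f|\xi)\,\mu(d\xi)=\mu(f)
\end{equation}
for all finite $\Delta$ and all bounded continuous $f$. By dominated convergence, $\pi_\Delta(f|\cdot)$ is again bounded and continuous. Hence (\ref{DLR}) passes to weak limits.

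We use three standard facts, see Theorems 7.26, 7.12 and 14.17 of \cite{Ge}. Every $\mu\in\G$ is a mixture of extreme elements of $\G$. If $\mu$ is extreme, then $\pi_{B_n}(\cdot|\xi)\to\mu$ for $\mu$-almost all $\xi$. Every translation invariant $\mu\in\G$ is a mixture of ergodic elements of $\G$.

\subsection{The Gibbs fields and their profiles}

Set $k=p-1$, which is odd and at least $3$. After multiplying all spins by a constant, we may and do assume that
\begin{equation}\label{norm}
|V'(s)-Js^k|\leq C(1+s^{k-1}),\qquad s\in\R .
\end{equation}
All $k$-th roots are real. For $a,b\in\R$,
\begin{equation}\label{root}
|a^k-b^k|\geq\tfrac12|a-b|\,(a^{k-1}+b^{k-1}),\qquad |a^{1/k}-b^{1/k}|\leq2|a-b|^{1/k}.
\end{equation}
The first inequality holds because
\[
2\,\frac{a^k-b^k}{a-b}-a^{k-1}-b^{k-1}=(a+b)^2\sum_{i=0}^{(k-3)/2}a^{2i}b^{k-3-2i}.
\]
The second follows from the first and from $a^{k-1}+b^{k-1}\geq2|(a-b)/2|^{k-1}$. Define
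\[
Tu(x)=\Big(\sum_{y\sim x}u(y)\Big)^{1/k}.
\]

\begin{definition}
A configuration $u$ is a profile if $u=Tu$. It is an approximate profile if its defect $\sup_x|u(x)-Tu(x)|$ is finite.
\end{definition}

\begin{definition}
Let $\mathcal S=\{\sigma:\sum_xe^{-|x|}\sigma(x)^2<\infty\}$ and $\G(u)=\{\mu\in\G:\mu(u+\mathcal S)=1\}$. The elements of $\G(0)$ are called tempered.
\end{definition}

Nothing below depends on the particular growth condition defining $\mathcal S$. Tempered measures have uniformly bounded Gaussian moments by (\ref{mom}), whereas the measures of Theorem \ref{T2} live on configurations of doubly exponential growth.

\section{The results}

\subsection{Theorems}

\begin{theorem}\label{T1}
Let $d\geq1$.
\begin{itemize}
\item[(i)] For every approximate profile $u$, the set $\G(u)$ is non-empty and compact. For $\lambda>0$ and $\delta\geq0$ there is a constant $\Upsilon(\lambda,\delta)$, independent of $u$, such that if the defect of $u$ is at most $\delta$, then
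\begin{equation}\label{mom}
\sup_x\int\exp\big(\lambda|\sigma(x)-u(x)|^2\big)\mu(d\sigma)\leq e^{\Upsilon(\lambda,\delta)},\qquad\mu\in\G(u).
\end{equation}
\item[(ii)] For approximate profiles $u,u'$, the sets $\G(u)$ and $\G(u')$ coincide if $u-u'$ is bounded, and are disjoint otherwise.
\item[(iii)] Every extreme element of $\G$ belongs to $\G(u)$ for some profile $u$.
\end{itemize}
\end{theorem}

Our main result is the next one.

\begin{theorem}\label{T2}
Let $d\geq12$, and let $V$ and $J$ be arbitrary as in (\ref{H}). There is a translation invariant $\mu\in\G$ with $\mu(\mathcal S)=0$ and
\begin{equation}\label{tail}
\frac{C^{-1}}{\log\log t}\leq\mu(|\sigma(0)|>t)\leq\frac{C}{\log\log t}
\end{equation}
for some $C$ and all large $t$. Moreover, $\G$ contains a continuum of mutually singular ergodic measures, each giving measure zero to $\mathcal S$.
\end{theorem}

\begin{theorem}\label{T3}
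Let $\mu\in\G$ and $q(t)=\sup_x\mu(|\sigma(x)|>t)$. Suppose that, as $t\to\infty$, one of the following holds:
\begin{itemize}
\item[(i)] $d\leq2$ and $q(t)\to0$;
\item[(ii)] $d\geq1$ and $q(t)=o\big((\log\log t)^{1-d}\big)$.
\end{itemize}
Then $\mu$ is tempered. In particular, for $d\leq2$ every translation invariant Gibbs measure is tempered.
\end{theorem}

\subsection{Comments}

\begin{itemize}
\item {\bf Theorem \ref{T1}.} This is a nonlinear counterpart of the description of Gaussian Gibbs measures by their means, see Chapter 13 of \cite{Ge}. For $u=0$, part (i) is known \cite{LP,BH,KKP}. The proof also gives a necessary and sufficient condition for tightness under arbitrary boundary conditions $\xi_n$. Let $u_n$ solve $u_n=Tu_n$ in $B_n$, with $u_n=\xi_n$ outside. By Lemma \ref{Lint}, the sequence $\pi_{B_n}(\cdot|\xi_n)$ is tight if and only if $\sup_n|u_n(x)|<\infty$ for every $x$. Unlike a growth condition on $|\xi_n|$, this criterion detects cancellations between spins of opposite signs.

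\item {\bf Theorem \ref{T2}.} The theorem covers high temperatures, nonzero external fields, and potentials with $\inf V''>2dJ$, for which the energy is uniformly convex. Thus the uniqueness theorems for these models, and the classification in \cite{GPPS}, cannot be extended to all translation invariant solutions of (\ref{DLR}) when $d\geq12$. The high dimension serves only to supply twelve pairs of neighbors. The same proof works on $\Z^4$ if each site is coupled to the $24$ sites at displacements $\pm(v_j,r\tau_j)$, $r=0,\pm1$, with $v_j$ and $\tau_j$ as in Section \ref{Scon}.

\item {\bf Theorem \ref{T3}.} In the plane, every result on tempered translation invariant Gibbs measures now applies to all translation invariant ones. Part (ii) is elementary and reflects the doubly exponential threshold of \cite{PV}. Together with (\ref{tail}) it shows that the double logarithm is the correct scale, although the powers do not match. The case $p=2$ is not covered by any of our theorems.
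\end{itemize}

\section{The proof of the theorems}

We first state five lemmas and derive the theorems from them. The lemmas are proved in Section \ref{SL}. Constants may depend on $d$, $V$ and $J$.

\subsection{The basic lemmas}

\begin{lemma}[One site]\label{Lone}
For every $\lambda>0$,
\[
\sup_{x,\xi}\int\exp\big(\lambda|\sigma(x)-T\xi(x)|^2\big)\pi_x(d\sigma|\xi)<\infty .
\]
\end{lemma}

\begin{lemma}[Integrability]\label{Lint}
For $\lambda>0$ and $\delta\geq0$ there is a constant $\Upsilon(\lambda,\delta)\geq0$ with the following property. If $\Delta$ is finite and $|u-Tu|\leq\delta$ on $\Delta$, then for all $x\in\Delta$ and all $\xi$,
\[
\log\int e^{\lambda|\sigma(x)-u(x)|^2}\pi_\Delta(d\sigma|\xi)\leq\Upsilon(\lambda,\delta)+\lambda\sum_{y\in\partial\Delta}e^{-|x-y|}|\xi(y)-u(y)|^2 .
\]
\end{lemma}

\begin{lemma}[Growth]\label{Lgr}
Let $K\geq8d$, $|u(x)-Tu(x)|\leq K$ and $|u(x)|>2K$. Then there is $y\sim x$ such that $u(y)$ has the sign of $u(x)$ and $|u(y)|\geq u(x)^2$.
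\end{lemma}

Iterating this lemma gives a self-avoiding path $x=x_0,x_1,\dots$ on which $u$ has a constant sign and $|u(x_n)|>(2K)^{2^n}$. It continues for as long as $|u-Tu|\leq K$ at its last site. We call it a {\it rising path}.

\begin{lemma}[Random profiles]\label{Lcon}
Let $d\geq12$ and $\theta\in\R/\Z$. There is a random configuration $u$ with a translation invariant law such that:
\begin{itemize}
\item[(i)] almost surely, $u$ is unbounded and has defect at most $4d$;
\item[(ii)] $u(0)$ obeys tail bounds of the form (\ref{tail});
\item[(iii)] the values of $u$ lie in a fixed countable set $\mathcal U$, and $\log_k\log|s|\to\theta$ in $\R/\Z$ as $|s|\to\infty$, $s\in\mathcal U$.
\end{itemize}
\end{lemma}

\begin{lemma}[Planar bound]\label{Lpl}
Let $d=2$, $\varepsilon=1/(400\log_2(2k))$, $K\geq16$, and let $R\geq12$ be an integer. Suppose that $|u-Tu|\leq K$ on $B_{3R}$ and that $|u|>K$ on at most $\varepsilon R^2$ sites of $B_{3R}$. Then $|u(0)|\leq2K$.
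\end{lemma}

\subsection{The proof of Theorem \ref{T1}}

(i) By Lemma \ref{Lint} with $\xi=u$, the measures $\pi_{B_n}(\cdot|u)$ obey (\ref{mom}), so they form a tight sequence. Any limit point solves (\ref{DLR}) and obeys (\ref{mom}) by Fatou's lemma. The latter bound implies that it is carried by $u+\mathcal S$. Thus $\G(u)\neq\emptyset$.

Now let $\mu\in\G(u)$ be arbitrary and put $F=\exp(\lambda|\sigma(x)-u(x)|^2)$. For $N>0$ and large $n$, (\ref{DLR}) and Lemma \ref{Lint} give
\begin{equation}\label{trunc}
\mu(\min\{F,N\})\leq\int\min\Big\{N,\ \exp\Big(\Upsilon+\lambda\sum_{y\in\partial B_n}e^{-|x-y|}|\xi(y)-u(y)|^2\Big)\Big\}\mu(d\xi).
\end{equation}
The sum tends to zero for each $\xi\in u+\mathcal S$. Letting $n\to\infty$ and then $N\to\infty$ yields (\ref{mom}). So $\G(u)$ is the set of all solutions of (\ref{DLR}) that obey (\ref{mom}). This set is tight and closed.

(ii) If $u-u'$ is bounded, then $u+\mathcal S=u'+\mathcal S$. If some $\mu$ lies in both sets, then (\ref{mom}) bounds $u-u'$.

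(iii) Let $\mu$ be extreme, and choose $\xi$ with $\pi_{B_n}(\cdot|\xi)\to\mu$. Among the configurations equal to $\xi$ outside $B_n$, let $u_n$ minimize
\[
\frac1p\sum_{x\in B_n}u(x)^p-\sum_{\langle x,y\rangle:\ \{x,y\}\cap B_n\neq\emptyset}u(x)u(y).
\]
A minimizer exists because $p>2$, and it satisfies $u_n=Tu_n$ on $B_n$. By Lemma \ref{Lint},
\begin{equation}\label{un}
\int e^{|\sigma(x)-u_n(x)|^2}\pi_{B_n}(d\sigma|\xi)\leq e^{\Upsilon(1,0)}.
\end{equation}
The laws of $\sigma(x)$ under these measures converge, so $(u_n(x))_n$ is bounded for each $x$. Along a subsequence, $u_n$ converges pointwise to a profile $u$. By Fatou's lemma, (\ref{un}) holds with $\mu$ and $u$ in place of $\pi_{B_n}(\cdot|\xi)$ and $u_n$. Hence $\mu\in\G(u)$. $\square$

\subsection{The proof of Theorem \ref{T2}}

Fix $\theta$ and take $u$ from Lemma \ref{Lcon}. Choose $y$ uniformly in $B_n$, independently of $u$, and then sample $\sigma$ from $\pi_{B_n+y}(\cdot|u)$. Let $Q_n$ be the law of the pair $(\sigma,u)$. The constant in Lemma \ref{Lint} does not depend on $u$, so
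\begin{equation}\label{Q}
\sup_x\int e^{|\sigma(x)-u(x)|^2}dQ_n\leq e^{\Upsilon(1,4d)} .
\end{equation}
As the law of $u$ does not depend on $n$, the sequence $Q_n$ is tight. Let $Q$ be a limit point and $\mu_\theta$ its $\sigma$-marginal. Then $Q$ obeys (\ref{Q}), and its $u$-marginal is the law of $u$.

A fixed translation changes $Q_n$ by $O(1/n)$ in total variation, because the law of $u$ is invariant. A fixed finite $\Delta$ lies in $B_n+y$ with probability $1-O(1/n)$, so the $\sigma$-marginal of $Q_n$ satisfies (\ref{DLR}) up to $O(1/n)$. Therefore $\mu_\theta$ is a translation invariant Gibbs measure. The bounds (\ref{tail}) follow from (\ref{Q}) and Lemma \ref{Lcon}(ii).

By (\ref{Q}) and the Borel--Cantelli lemma, $Q$-almost surely $|\sigma-u|\leq\log R$ on $B_R$ for all large $R$. Since $u$ is unbounded and has a finite defect, it has an infinite rising path. Hence $\max_{B_R}|u|\geq\exp(2^{R-R_0})$ for $R\geq R_0$, with a random finite $R_0$. It follows that $\sigma\notin\mathcal S$ and that $\max_{B_R}|\sigma|/\max_{B_R}|u|\to1$. By Lemma \ref{Lcon}(iii), $\mu_\theta$ is carried by
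\[
A_\theta=\Big\{\sigma\notin\mathcal S:\ \log_k\log\max_{B_R}|\sigma|\to\theta\ \text{ in }\R/\Z\Big\}.
\]
Almost every ergodic component of $\mu_\theta$ is a Gibbs measure carried by $A_\theta$. The sets $A_\theta$ are pairwise disjoint, which completes the proof. $\square$

\subsection{The proof of Theorem \ref{T3}}

Put $K=\log R$, with $R$ a large integer. Let $E_R$ be the event that $|\sigma-T\sigma|\leq K$ on $B_{4R}$. Since $T\sigma(x)$ does not involve $\sigma(x)$, Lemma \ref{Lone} and (\ref{DLR}) give $\mu(E_R^c)\leq CR^de^{-K^2}\to0$. We claim that
\begin{equation}\label{max}
\mu\Big(\max_{B_R}|\sigma|\leq2K\Big)\to1 .
\end{equation}

Assume (ii). Suppose that $E_R$ occurs and that $|\sigma(x)|>2K$ for some $x\in B_R$. The rising path $x_0,\dots,x_{2R}$ from $x$ lies in $B_{3R}$, and $|\sigma|>\exp(2^R)$ at its last $R$ sites. By (ii), the expected number of sites of $B_{3R}$ with such values is $o(R)$. So (\ref{max}) follows from Markov's inequality.

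Assume (i). For $d=1$ this is the same as (ii). For $d=2$, the expected number of sites of $B_{4R}$ with $|\sigma|>K$ is $o(R^2)$. With probability tending to one, Lemma \ref{Lpl} thus applies around every $x\in B_R$, which again gives (\ref{max}).

Now use (\ref{trunc}) with $u=0$ and $n=R-1$; that inequality holds for every $\mu\in\G$. On the event in (\ref{max}), the sum in (\ref{trunc}) is at most $CR^{d-1}e^{|x|-R}K^2$, which tends to zero. We obtain (\ref{mom}) with $u=0$, and hence $\mu(\mathcal S)=1$. $\square$

\section{The proof of the basic lemmas}\label{SL}

\subsection{The estimates}

{\it Proof of Lemma \ref{Lone}:} Let $m=T\xi(x)$. The variable $t=\sigma(x)-m$ has the density $Z^{-1}e^{-\Phi(t)}$, where $\Phi(t)=V(m+t)-Jm^kt$. Put $N=m^{k-1}+(m+t)^{k-1}$, so that $N\geq2|t/2|^{k-1}$. By (\ref{norm}) and (\ref{root}),
\[
{\rm sgn}(t)\,\Phi'(t)\geq\tfrac12J|t|N-C(1+N).
\]
Hence there are $t_0,c>0$, independent of $m$, such that ${\rm sgn}(t)\Phi'(t)\geq cp|t|^k$ for $|t|\geq t_0$. In particular $\Phi$ increases on $[t_0,t_0+1]$, so $Z\geq e^{-\Phi(t_0+1)}$. For $t\geq t_0+1$, the density is therefore at most $\exp(-c[t^p-(t_0+1)^p])$. Negative $t$ are treated in the same way. Since $p>2$, the lemma follows. $\square$

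\vskip.2cm\noindent
{\it Proof of Lemma \ref{Lint}:} We follow the scheme of Lemmas 5.1 and 5.2 in \cite{KKP}. Let $y\in\Delta$ and let $\eta$ be any configuration. By (\ref{root}),
\[
|\sigma(y)-u(y)|\leq|\sigma(y)-T\eta(y)|+2\Big(\sum_{z\sim y}|\eta(z)-u(z)|\Big)^{1/k}+\delta .
\]
Put $\varkappa=1/(4de)$. As $k>1$, squaring and using Young's inequality gives
\[
|\sigma(y)-u(y)|^2\leq3|\sigma(y)-T\eta(y)|^2+\varkappa\sum_{z\sim y}|\eta(z)-u(z)|^2+C+3\delta^2 .
\]
By Lemma \ref{Lone} there is $C_1=C_1(\lambda,\delta)\geq0$, independent of $u$, such that
\begin{equation}\label{one}
\int e^{\lambda|\sigma(y)-u(y)|^2}\pi_y(d\sigma|\eta)\leq\exp\Big(C_1+\varkappa\lambda\sum_{z\sim y}|\eta(z)-u(z)|^2\Big).
\end{equation}
For every site $z$, set
\[
M_z=\log\int e^{\lambda|\sigma(z)-u(z)|^2}\pi_\Delta(d\sigma|\xi).
\]
These numbers are nonnegative, and they are finite because $p>2$. For $z\notin\Delta$ we have $M_z=\lambda|\xi(z)-u(z)|^2$. Integrate (\ref{one}) against $\pi_\Delta(d\eta|\xi)$ and use the consistency of the kernels. Since $2d\varkappa\leq1$, H\"older's inequality gives
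\[
M_y\leq C_1+\varkappa\sum_{z\sim y}M_z,\qquad y\in\Delta .
\]
Multiply this by $w(y)=e^{-|x-y|}$ and sum over $\Delta$. As $w(y)\leq e\,w(z)$ for $y\sim z$,
\[
\sum_{y\in\Delta}w(y)M_y\leq C_1\sum_yw(y)+\frac12\sum_{z\in\Delta\cup\partial\Delta}w(z)M_z .
\]
Absorb the terms with $z\in\Delta$ into the left-hand side, and keep only the term $y=x$ there. This proves the lemma with $\Upsilon=2C_1\sum_ye^{-|y|}$. $\square$

\vskip.2cm\noindent
{\it Proof of Lemma \ref{Lgr}:} Let $s=u(x)$ be positive, say. Then $s>16d$ and $Tu(x)\geq s/2$. Hence $\sum_{y\sim x}u(y)\geq(s/2)^k\geq s^3/8\geq2ds^2$, and one of the $2d$ terms is at least $s^2$. $\square$

\subsection{The proof of Lemma \ref{Lcon}}\label{Scon}

We construct $u$ as a function of a point $b$ in a plane and of an internal variable $z$ with nine values. There are four sign patterns in $z$, and each of them is felt by the neighbors along only one direction in the plane. Each pattern vanishes at some values of $z$. A weaker ray that crosses a stronger one fills in these zeros, and thereby starts rays in the two remaining directions.

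\vskip.2cm\noindent
{\it Step 1: the patterns.} Let $\F_3=\{0,1,-1\}$ be the field with three elements. On $\F_3^2$, consider the functions
\[
\chi_1(z)=z_1,\quad\chi_2(z)=z_2,\quad\chi_3(z)=z_1+z_2,\quad\chi_4(z)=z_1-z_2,
\]
computed in $\F_3$ and then read as the real numbers $0,\pm1$. The zeros of $\chi_j$ are $0$ and $\pm\tau_j$, where
\[
\tau_1=(0,1),\quad\tau_2=(1,0),\quad\tau_3=(1,-1),\quad\tau_4=(1,1).
\]
The numbers $W_{ji}=\chi_j(\tau_i)$ form the matrix
\begin{equation}\label{W}
W=\begin{pmatrix}0&1&1&1\\1&0&-1&1\\1&1&0&-1\\-1&1&-1&0\end{pmatrix}.
\end{equation}
Let $\psi_i$ equal $\pm1$ at $\pm\tau_i$ and $0$ elsewhere. Put $P_j\phi(z)=\sum_{r\in\F_3}\phi(z+r\tau_j)$. This is the sum of $\phi$ over the level set of $\chi_j$ through $z$, so
\begin{equation}\label{P}
P_j\chi_j=3\chi_j,\qquad P_j\chi_i=0\quad(i\neq j),\qquad P_j\psi_i=W_{ji}\chi_j .
\end{equation}

Next let $v_1=(1,0)$, $v_2=(0,1)$, $v_3=(1,1)$, $v_4=(1,-1)$. Label twelve of the basis vectors of $\Z^d$ as $e_{j,r}$, with $1\leq j\leq4$ and $r\in\F_3$. Define a homomorphism $\varpi$ from $\Z^d$ onto $\Z^2\times\F_3^2$ by $\varpi(e_{j,r})=(v_j,r\tau_j)$, sending the other basis vectors to zero.

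Let $\mathbb O$ be the ring of $2$-adic integers, with valuation $\nu$. Let $\mathbb B$ be the set of $b\in\mathbb O^2$ for which none of $b_1$, $b_2$, $b_1\pm b_2$ lies in $\Z$. It has full Haar measure and is invariant under $\Z^2$. On $\mathbb B\times\F_3^2$ we shall define
\begin{equation}\label{U}
U(b,z)=f(b)\chi_{i(b)}(z)+c(b)\psi_{i(b)}(z),
\end{equation}
with an index $i(b)$ and real numbers $f(b)$, $c(b)$. The random configuration will be
\[
u(x)=U(\omega+\varpi(x)),
\]
where $\omega$ is Haar distributed on $\mathbb O^2\times\F_3^2$. Its law is translation invariant. By (\ref{P}), $P_jU(b,\cdot)=a_j(b)\chi_j$, where
\[
a_{i(b)}(b)=3f(b),\qquad a_j(b)=W_{j\,i(b)}\,c(b)\quad\text{for }j\neq i(b).
\]
So if $\omega+\varpi(x)=(b,z)$, then $\sum_{y\sim x}u(y)$ equals
\begin{equation}\label{h}
h(b,z)=\sum_{j=1}^4\big[a_j(b+v_j)+a_j(b-v_j)\big]\chi_j(z)+2(d-12)U(b,z).
\end{equation}

\vskip.2cm\noindent
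{\it Step 2: the lines.} The {\it $j$-line} through $b\in\mathbb B$ is $b+\Z v_j$. Its {\it rank} $\gamma_j(b)$ is given by
\[
\gamma_1=2\nu(b_2),\quad\gamma_2=2\nu(b_1),\quad\gamma_3=2\nu(b_1-b_2)-1,\quad\gamma_4=2\nu(b_1+b_2)-1,
\]
and is constant along the line. With $n=\min\{\nu(b_1),\nu(b_2)\}$, the {\it generation} $g(b)$ is $2n$ if $\nu(b_1)\neq\nu(b_2)$, and $2n+1$ otherwise. Put $1^*=2$, $2^*=1$, $3^*=4$, $4^*=3$. Let $\mathcal I_g=\{1,2\}$ for even $g$, $\mathcal I_g=\{3,4\}$ for odd $g$, and $\ell_g=2^{\lfloor g/2\rfloor}$. We need two facts.
\begin{itemize}
\item[(A)] Let $g=g(b)$. There is an index $i=i(b)\in\mathcal I_g$ with $\gamma_i(b)\geq g+2$ and $\gamma_{i^*}(b)=g$. The other two lines through $b$ have rank $g-1$.
\item[(B)] On a $j$-line of rank $\gamma\geq0$, the sites of generation $\gamma+1$, called {\it emitters}, recur every $2\ell_\gamma$ steps. Consecutive emitters have different indices. The sites of generation $\gamma$, called {\it receivers}, are the midpoints between consecutive emitters. All other sites of the line have index $j$. A line of rank $-1$ consists of sites of generation $0$.
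\end{itemize}

To check (A), suppose first that $g=2n$. One of $b_1,b_2$ has valuation $n$, the other has a larger one, and $\nu(b_1\pm b_2)=n$. If $g=2n+1$, then $b_1$ and $b_2$ have valuation $n$. One of $b_1\pm b_2$ then has valuation $n+1$, and the other has a larger one.

For (B), by symmetry it is enough to take $j=1$ and $j=3$. If $j=1$ and $\gamma=2n$, then $\nu(b_2)=n$. The emitters are the sites with $\nu(b_1)=n$, and the receivers are those with $\nu(b_1)>n$. Adding $2^{n+1}v_1$ to an emitter changes which of $b_1\pm b_2$ has valuation $n+1$. If $j=3$ and $\gamma=2n+1$, then $\nu(b_1-b_2)=n+1$. The emitters are the sites with $\nu(b_1)>n$, and the receivers are those with $\nu(b_1)=n$. Adding $2^{n+1}v_3$ to an emitter changes which of $b_1,b_2$ has valuation $n+1$. The remaining assertions follow from (A).

\vskip.2cm\noindent
{\it Step 3: the amplitudes.} Let $\rho(s)=3s^{1/k}$ and $\kappa=3^{k/(k-1)}$. The map $\rho$ is an odd bijection of $\R$, and
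\begin{equation}\label{rho}
\log\big(|\rho(s)|/\kappa\big)=k^{-1}\log\big(|s|/\kappa\big).
\end{equation}
We take $c(b)=c_{g(b)}^{i(b)}$, where the numbers $c_g^i$, $i\in\mathcal I_g$, are chosen below. On the $i(b)$-line through $b$, let $e$ be the emitter nearest to $b$, and let $m\geq1$ be the number of steps between them. Define $f(b)$ by
\[
3f(b)=\rho^m\big(a_{i(b)}(e)\big),
\]
where $\rho^m$ is the $m$-th iterate. If $b'$ is the neighbor of $b$ in the direction of $e$, then
\begin{equation}\label{ray}
f(b)^k=a_{i(b)}(b').
\end{equation}
We require that, for all $g\geq0$ and $i\in\mathcal I_g$,
\begin{equation}\label{rec}
(c_g^i)^k=W_{i^*i}\sum_{l\in\mathcal I_{g+1}}W_{i^*l}\,\rho^{\ell_g-1}(c_{g+1}^l).
\end{equation}
Both off-diagonal $2\times2$ blocks of (\ref{W}) have the rows $(1,1)$ and $(-1,1)$. Hence (\ref{rec}) determines the pair $c_{g+1}$ from the pair $c_g$. Let $X_g\geq Y_g$ be the absolute values of the two numbers $c_g^i$. Then (\ref{rec}) implies
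\begin{equation}\label{XY}
X_g^k=X'+Y',\qquad Y_g^k=X'-Y',
\end{equation}
where $X'=\rho^{\ell_g-1}(X_{g+1})$ and $Y'=\rho^{\ell_g-1}(Y_{g+1})$. If $X_0>Y_0>0$, then $X_g>Y_g>0$ for all $g$, and the numbers $r_g=\log(X_g/Y_g)$ obey
\[
r_g=F_g(r_{g+1}),\qquad F_g(r)=k^{-1}\log\coth\big(k^{1-\ell_g}r/2\big).
\]
Each $F_g$ is a continuous bijection of $(0,\infty)$.

We now choose $r_0$ so that the two amplitudes in each generation stay of comparable logarithmic size. Let $I_g=[2e^{-4}/k,\,2\ell_g]$. We claim that $F_g(I_{g+1})\subset I_g$. For $r\in I_{g+1}$, the number $\vartheta=k^{1-\ell_g}r$ satisfies
\[
2e^{-4}k^{-\ell_g}\leq\vartheta\leq4\ell_gk^{1-\ell_g}\leq4 .
\]
Therefore $\log\coth(\vartheta/2)\geq2e^{-\vartheta}\geq2e^{-4}$. Also $\coth(\vartheta/2)\leq1+2/\vartheta\leq2e^4k^{\ell_g}$, and so
\[
F_g(r)\leq\frac{4+\log2}{k}+\frac{\log k}{k}\,\ell_g\leq1.57+0.37\,\ell_g\leq2\ell_g .
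\]
This proves the claim. The compact sets $F_0\circ\dots\circ F_{g-1}(I_g)$ are thus nested, and we fix $r_0$ in their intersection. Then $r_g\in I_g$ for all $g$. For a parameter $E\geq8$, put
\[
c_0^1=\kappa e^E,\qquad c_0^2=\kappa e^{E-r_0}.
\]
This completes the definition of $U$.

\vskip.2cm\noindent
{\it Step 4: the levels.} Let $L_0=0$ and $L_{g+1}=L_g+\ell_g$. We assign the {\it level} $L_{g(b)}$ to $c(b)$ and to the numbers $a_j(b)$ with $j\neq i(b)$. We assign the level $L_{\gamma+1}-m$ to $f(b)$ and to $a_{i(b)}(b)$, where $\gamma=\gamma_{i(b)}(b)$ and $m$ is as in Step 3. Thus, along a $j$-line of rank $\gamma\geq0$, the level of $a_j$ is $L_{\gamma+1}$ at the emitters and falls by one at each step, down to $L_\gamma$ at the receivers. On a line of rank $-1$ it is $0$.

Put $E_g=k^{-L_g}\log(X_g/\kappa)$, so that $E_0=E$. By (\ref{rho}) and (\ref{XY}),
\[
E_{g+1}=E_g+k^{-L_g}\big[\log3-k^{-1}\log(1+Y'/X')\big].
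\]
The bracket lies in $[0,\log3]$ and does not depend on $E$. Since $L_g\geq g$, the sequence $E_g$ increases to a limit $E_\infty=E+E_*$, where $E_*\in[0,2]$ does not depend on $E$. Moreover,
\[
k^{-L_g}\log(Y_g/\kappa)=E_g-k^{-L_g}r_g ,
\]
and $k^{-L_g}r_g\leq2\ell_gk^{-L_g}$ is at most $2$ and tends to zero.

Let $a$ be any of the numbers above, of level $L$. It arises from $\pm X_g$ or $\pm Y_g$, for some $g$ with $L_g\geq L$, by $L_g-L$ applications of $\rho$ and possibly a division by $3$. Using (\ref{rho}) and $\log3<\log\kappa<2$, we get
\begin{equation}\label{lev}
E-2\leq k^{-L}\log|a|\leq E+4,\qquad k^{-L}\log|a|\to E_\infty\quad(L\to\infty),
\end{equation}
the convergence being uniform in $a$. As $E+4\leq2(E-2)$, we conclude that
\begin{equation}\label{sq}
1\leq|a'|\leq a^2\quad\text{whenever the level of $a'$ is at most that of $a$.}
\end{equation}

\vskip.2cm\noindent
{\it Step 5: the defect.} Fix $(b,z)$, and write $i=i(b)$, $g=g(b)$, $U=U(b,z)$, $h=h(b,z)$. If $z=0$, then $U=h=0$. Otherwise $U$ is $\pm c(b)$ or $\pm f(b)$, and it has some level $L$. We claim that the sum over $j$ in (\ref{h}) equals $U^k$ plus at most eight terms, each of which is, up to sign, a number of level at most $L$.

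Suppose first that $z=\pm\tau_i$. All functions of $z$ involved are odd, so let $z=\tau_i$. Then $U=c(b)$ and $L=L_g$. The $i$-line contributes nothing, since $\chi_i(\tau_i)=0$. On the $i^*$-line, $b$ is a receiver by (A). Its two neighbors there are $\ell_g-1$ steps away from two consecutive emitters, which have different indices by (B). Their joint contribution is the right-hand side of (\ref{rec}), that is, $U^k$. On each of the other two lines, either $b$ is an emitter or the rank is $-1$. The neighbors on these lines have level at most $L_g$.

Suppose now that $\chi_i(z)\neq0$. Then $U=f(b)\chi_i(z)$, and $L\geq L_g+1$ because the $i$-line has rank greater than $g$. By (\ref{ray}), the neighbor $b'$ on the $i$-line contributes $U^k$. The other neighbor on this line has level $L-1$. The neighbors on the other three lines have level at most $L_g+1$. This proves the claim.

By (\ref{sq}),
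\[
|h-U^k|\leq8U^2+2(d-12)|U|\leq2d\,U^{k-1}.
\]
The first inequality in (\ref{root}) now gives $|h^{1/k}-U|\leq4d$. So the defect of $u$ is at most $4d$.

\vskip.2cm\noindent
{\it Step 6: the law of $u$.} Every orbit $b+\Z^2$ is dense in $\mathbb O^2$ and therefore contains sites of arbitrarily high generation. Since $\varpi$ is onto, $u$ is unbounded by (\ref{lev}). This completes (i).

Let $\omega=(b,z)$ and $\Gamma=\max_j\gamma_j(b)$, which is the rank of the $i(b)$-line. Each of $b_1$, $b_2$, $b_1\pm b_2$ is Haar distributed, so the probability that $\Gamma\geq\gamma$ is of order $2^{-\gamma/2}$. If $u(0)\neq0$, its level is at most $L_{\Gamma+1}$. Given $b$, it exceeds $L_\Gamma$ with probability $2/3$. Since $L_\gamma$ is of order $2^{\gamma/2}$, the level of $u(0)$ exceeds $L$ with probability of order $1/L$. By (\ref{lev}), a number $a$ of level $L$ has $\log\log|a|=L\log k+O(1)$. This gives (ii).

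Finally, (\ref{lev}) gives (iii) if we choose $E\geq8$ so that $\log_k(E+E_*)=\theta$ in $\R/\Z$. $\square$

\subsection{The proof of Lemma \ref{Lpl}}

Suppose that $|u(0)|>2K$. We shall bound the length of the boundary of the region where $u$ is small, from above and from below, and reach a contradiction.

\vskip.2cm\noindent
{\it The threshold and the box.} Put $s_n=(2K)^{(2k)^n}$ for integers $0\leq n\leq R/\log_2(2k)$. The intervals $(s_n,s_n^{2k}]$ are disjoint and lie above $K$. So for one of these numbers, say $s$, the number $a$ of sites of $B_{3R}$ with $s<|u|\leq s^{2k}$ satisfies
\[
a\leq\varepsilon R\log_2(2k)=R/400 .
\]
Call these sites {\it intermediate}. Note that $2K\leq s\leq(2K)^{2^R}$.

Call a site {\it large} if $|u|>s$ there, and {\it deep} if neither it nor any of its neighbors is large. At most $5\varepsilon R^2$ sites of $B_{3R-1}$ are not deep. Hence there is an integer $r\in[2R,3R-1]$ such that the number $m$ of non-deep sites on the cycle $\Sigma=B_r\setminus B_{r-1}$ satisfies
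\[
m\leq5\varepsilon R\leq R/200 .
\]
From now on we work in the graph $B=B_r$.

\vskip.2cm\noindent
{\it The upper bound.} The connected components of $\{u>s\}$ and of $\{u<-s\}$ in $B$ will be called positive and negative {\it clusters}. Each cluster meets $\Sigma$, as one sees by following a rising path. So there are at most $m$ clusters.

Let $D$ run over the components of the set of deep sites in $B$, and put $D'=\partial D\cap B$. A site of $D'$ is not large, but it has a large neighbor. Call such a site {\it regular} if it is not on $\Sigma$ and has no intermediate neighbor. At most $m+4a$ sites of $\bigcup_DD'$ are not regular.

Every regular site $x$ is adjacent both to a positive and to a negative cluster. Indeed,
\[
\Big|\sum_{y\sim x}u(y)\Big|\leq(s+K)^k\leq(2s)^k,
\]
while one term of this sum exceeds $s^{2k}$ in absolute value. As $s^{2k}-3s>(2s)^k$, some other term must be large and of the opposite sign.

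Form a graph whose vertices are the regular sites, the components $D$, and the clusters. Join each regular site to one adjacent positive cluster, to one adjacent negative cluster, and to every adjacent $D$. This graph is simple and bipartite. It is also planar, being a minor of $B$. By Euler's formula, it has at most twice as many edges as vertices. Let $N$ be the number of regular sites and $N_D$ the number of those in $D'$. We obtain
\[
2N+\sum_DN_D\leq2\big(N+\#\{D\}+m\big),\qquad\text{that is,}\qquad\sum_D(N_D-2)\leq2m .
\]
Each site belongs to at most four of the sets $D'$, so
\[
\sum_D(|D'|-2)\leq2m+4(m+4a).
\]
If $D$ does not meet $\Sigma$, then $|D'|\geq4$, and hence $|D'|-2\geq|D'|/2$. At most $m+1$ components meet $\Sigma$. Therefore
\begin{equation}\label{up}
\frac12\sum_D|D'|\leq8m+16a+2\leq0.08R+2 .
\end{equation}

\vskip.2cm\noindent
{\it The lower bound.} The rising path from $0$ consists of large sites from its $R$-th step on. At that step it is in $B_R$, and it continues until it reaches $\Sigma$. Hence the large sites of $B$ meet at least $R$ rows or at least $R$ columns of $B$; say rows. Each row has more than $4R$ sites, so fewer than $R/2$ rows contain no deep site. Thus at least $R/2$ rows contain both a deep and a non-deep site. Each of these rows contains a site of some $D'$. So $\sum_D|D'|\geq R/2$, which contradicts (\ref{up}) for $R\geq12$. $\square$

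\end{document}
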